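\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\title{Quantitative compactness of abundance in asymmetric hypergraph removal lemmas}
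\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an $r$-uniform hypergraph $F$. A family of $r$-graphs is $F$-abundant with exponent $C$ if some member has density $\Omega(\eps^C)$ in each large host that is $\eps$-far from being $F$-free. Sun, Wang, Yang and Zeng proved that such a family has an abundant member with at most $2r(C+1)$ non-isolated vertices. We prove that it has an abundant member with at most $C$ edges, which is optimal for every $F$, and a member with exponent at most $2^{O(C\log C)}$. An exponential loss is unavoidable: if $F$ is a complete $r$-graph on at least $r+3$ vertices, there are families with exponent at most $C$ in which every member has exponent $2^{\Omega(C)}$. We also prove that a family of $s$ members has a member with exponent at most $sC$, and that for the same $F$ the factor $s$ is optimal for every $s$.
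\end{abstract}

\section{Introduction}\label{secintro}

The triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS} finds $\delta(\eps)n^3$ triangles in any large $n$-vertex graph whose triangles cannot be destroyed by fewer than $\eps n^2$ edge deletions. By Behrend's construction \cite{Beh}, $\delta$ is not polynomial in $\eps$. In fact the removal lemma for an $r$-uniform hypergraph $F$ is polynomial only when $F$ is $r$-partite, as shown by Alon \cite{Alon} for graphs and by Gishboliner and Shapira \cite{GS} in general. Gishboliner, Shapira and Wigderson \cite{GSW} discovered that polynomial bounds can be recovered by counting a different graph. For example, a graph that is $\eps$-far from being triangle-free has $\operatorname{poly}(\eps)n^5$ copies of $C_5$. Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} found many more such pairs. They asked whether a polynomial bound for a family of graphs always comes from one of its members. In this paper we study how much of the bound is lost in passing to that member.

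We begin with the definitions, which follow \cite{GHIM,SWYZ}. Let $r\ge2$. An $r$-graph is a finite simple $r$-uniform hypergraph. We denote by $\Hom(H,G)$ and $\Emb(H,G)$ the numbers of homomorphisms and of injective homomorphisms from $H$ to $G$. Deleting the isolated vertices of $H$ gives its non-isolated core $H^\circ$. An $n$-vertex $r$-graph is $\eps$-far from being $F$-free if destroying all its copies of $F$ takes at least $\eps n^r$ edge deletions.

A possibly infinite family $\cH$ of $r$-graphs is \emph{$F$-abundant with constants $c,C>0$} if, for each $0<\eps\le1$ and all $n\ge n_0(\eps)$, every $\eps$-far $n$-vertex $r$-graph $G$ satisfies $\Emb(H,G)\ge c\eps^Cn^{v(H)}$ for some $H\in\cH$. The \emph{exponent} $\alpha(\cH)=\alpha_F(\cH)$ is the infimum of the possible values of $C$, and it is $\infty$ if there are none. We write $\alpha(H)=\alpha(\{H\})$ and call $H$ abundant if this is finite.

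There is also a coloured setting. An $F$-colouring is a homomorphism to $F$. Here the members of $\cH$ and the $r$-graph $G$ all carry $F$-colourings, and only colour-preserving maps are counted. The colour classes of $G$ are its parts. We require $G$ to be \emph{uniformly $\eps$-far}, meaning that it has a collection of edge-disjoint part-respecting copies of $F$ covering each vertex at least $\eps n^{r-1}$ times. Abundance and exponents are then defined as before.

Sun, Wang, Yang and Zeng answered the question of \cite{GHIM} in both settings.

\begin{theorem}[Sun, Wang, Yang and Zeng {\cite[Theorems~1.3 and~1.5]{SWYZ}}]\label{thmold}
Let $F$ be an $r$-graph with $e(F)>0$ and no isolated vertices. A coloured or uncoloured family that is $F$-abundant with constants $c,C$ has an $F$-abundant member $H$ with $v(H^\circ)\le\lfloor2r(C+1)\rfloor$.
\end{theorem}

Theorem~\ref{thmold} gives no bound on the exponent of $H$, although that exponent governs the applications to linear systems and property testing in \cite[Section~4]{SWYZ}. Our first theorem gives such a bound, together with the optimal bound on the size of $H$.

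\begin{theorem}\label{thmupper}
Let $F$ be an $r$-graph with $e(F)>0$ and no isolated vertices, and let $\cH$ be an $F$-abundant family. Put $f=v(F)$ if $\cH$ is coloured and $f=1$ otherwise.
\begin{enumerate}[(i)]
\item Some $F$-abundant $H\in\cH$ has $e(H)\le\alpha(\cH)$, and hence $v(H^\circ)\le r\lfloor\alpha(\cH)\rfloor$.
\item For every positive integer $C\ge\alpha(\cH)$, some $H\in\cH$ has $e(H)\le C$ and $\alpha(H^\circ)\le(4rfC)^{rC}$.
\item If $\cH$ is uncoloured and has $s$ members, then some $H\in\cH$ has $\alpha(H)\le s\,\alpha(\cH)$.
\end{enumerate}
\end{theorem}

An $\eps$-far $r$-graph has at least $\eps n^r$ edges, so a matching with $C$ edges has exponent at most $C$. Both bounds in (i) are therefore attained for every $F$. Part (i) also holds when $F$ has isolated vertices (Remark~\ref{remisolated}). In the uncoloured setting $\alpha(H^\circ)=\alpha(H)$.

One might expect some member to have the exponent of the family, or at least an exponent polynomial in it. Our main theorem shows that this is false, already for $F=K_5$.

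\begin{theorem}\label{thmlower}
Let $r\ge2$, and let $F$ be a complete $r$-graph on at least $r+3$ vertices.
\begin{enumerate}[(i)]
\item There is $c>0$ such that, for every sufficiently large $C$, some finite family $\cH$ of $F$-abundant $r$-graphs has $\alpha(\cH)\le C$, while $\alpha(H)\ge2^{cC}$ for every $H\in\cH$. Its members have $O(C)$ vertices and edges.
\item For every integer $s\ge2$ and every $0<\gamma<1$, some family $\cH$ of $s$ $F$-abundant $r$-graphs satisfies $\alpha(H)\ge(s-\gamma)\alpha(\cH)>0$ for every $H\in\cH$.
\end{enumerate}
\end{theorem}

Thus the factor $s$ in Theorem~\ref{thmupper}(iii) cannot be reduced. To compare the other bounds, let $g_F(C)$ be the supremum of $\inf_{H\in\cH}\alpha(H)$ over all uncoloured families with $\alpha(\cH)\le C$.

\begin{corollary}\label{corgrowth}
If $F$ is a complete $r$-graph on at least $r+3$ vertices, then $2^{\Omega(C)}\le g_F(C)\le2^{O(C\log C)}$. In particular, $g_F(C)=\exp(C^{1+o(1)})$ as $C\to\infty$.
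\end{corollary}

We do not close the remaining factor $\log C$. Theorem~\ref{thmlower} also shows that the exponent of a single $K_5$-abundant graph can be exponential in its number of edges. For the odd cycles in \cite[Theorem~1.3]{GSW} it is linear.

Several of our tools come from earlier work. Lemma~\ref{lemproduct} is a quantitative form of the product argument in \cite[Lemma~2.6]{SWYZ}. The underlying convexity of logarithmic densities appears in the work of Blekherman, Raymond, Singh and Thomas \cite{BRST}. Random graphs were used in \cite{GSW} to bound the exponent of a cycle from below by its length. Adding vertices with monochromatic neighbourhoods, and joining graphs along two colours to restrict their colourings, are ideas from \cite[Section~2]{GHIM}. We count homomorphisms by entropy and conditionally independent copies, as in the work of Kopparty and Rossman \cite{KR} and Szegedy \cite{Sze}. The last step for Theorem~\ref{thmlower}(ii) is the blocking argument of James \cite{James}.

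\paragraph{Proof sketch.}
For Theorem~\ref{thmupper}, a product of hosts makes all members with few edges rare at once. Keeping a random subset of the edge-disjoint copies of $F$ then makes the other members rare.

For Theorem~\ref{thmlower}, we build a graph $H_\omega$ from each word $\omega$ in three letters $\sD,\sA,\sB$, using one piece of bounded size per letter. When $H_\omega$ is embedded at random, each piece passes some information to the next, and the entropy lost on a piece is controlled by the information it receives. Up to additive errors, $\sD$ at most doubles this information. The amounts that $\sA$ and $\sB$ would pass on add up to at most the amount received, so a random choice between them halves it. If each of $m$ letters $\sD$ is followed by two random letters, the expected loss is $O(m\log(1/\eps))$ in every host. On the other hand, for each fixed word we construct a host from five subspaces and a Behrend set in which the chosen letters pass on everything. There each $\sD$ doubles the dimension of a space on which certain vertices must agree, and the exponent is $\Omega(2^m)$.

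Section~\ref{secprelim} contains the two operations on hosts and the entropy notation. Section~\ref{secupper} proves Theorem~\ref{thmupper}, and Section~\ref{seclower} proves Theorem~\ref{thmlower}.

\section{Preliminaries}\label{secprelim}

Let $F$ have at least one edge and no isolated vertices. We treat the coloured and uncoloured settings together and write $t(H,G)=\Hom(H,G)/v(G)^{v(H)}$. Logarithms have base $e$.

In the coloured setting, an \emph{$\eps$-host} is a uniformly $\eps$-far $r$-graph. In the uncoloured setting, it is an $n$-vertex $r$-graph with at least $\eps n^r$ edge-disjoint copies of $F$. In either case we fix the collection of copies and call it the \emph{packing}. An uncoloured $\eps$-host is $\eps$-far, and a maximal packing shows that an $\eps$-far $r$-graph is an $(\eps/e(F))$-host. Exponents may therefore be computed using hosts. For a finite family they may also be computed using $\Hom$ in place of $\Emb$, since only $O(n^{v(H)-1})$ maps are not injective.

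Each part of a coloured $\eps$-host has at least $\eps n$ vertices \cite[Lemma~2.1]{SWYZ}. Consequently, in both settings, $H$ is abundant if and only if $H^\circ$ is. Arbitrarily large $\eps$-hosts exist for all small $\eps$ \cite[Lemma~2.6]{SWYZ}, and nonempty $1$-hosts do not exist.

The first lemma makes finitely many $r$-graphs rare in one host.

\begin{lemma}\label{lemproduct}
Let $H_1,\dots,H_s$ be given, with $s\ge1$, and let $M>0$. Let $h\ge0$, with $h\ge\max_iv(H_i)$ in the coloured setting. Suppose that $\alpha(H_i)>s(M+h)$ for all $i$. Then there are arbitrarily small $\eps>0$ for each of which there are arbitrarily large $\eps$-hosts $G$ with $t(H_i,G)\le\eps^M$ for all $i$.
\end{lemma}

\begin{proof}
Fix $\beta$ with $s(M+h)<\beta<\min_i\alpha(H_i)$. Since $H_i$ is not abundant with constants $\frac12,\beta$, there are $\eps_i\in(0,1)$ and arbitrarily large $\eps_i$-hosts $G_i$ with $t(H_i,G_i)\le\eps_i^\beta$. For large $\theta$, put
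\[
m_i=\Bigl\lceil\frac{\theta}{\log(1/\eps_i)}\Bigr\rceil,\qquad \eps=\prod_i\eps_i^{m_i}=e^{-s\theta-O(1)},\qquad N=\prod_iv(G_i)^{m_i}.
\]
Let $G$ be the product with $m_i$ factors equal to $G_i$. Its vertices are tuples with one vertex from each factor, all of the same colour in the coloured setting. An $r$-set is an edge when each of its projections is an edge.

The coordinatewise products of copies from the packings are edge-disjoint, because two that share an edge agree in every factor. In the uncoloured setting $v(G)=N$ and there are at least $\eps N^r$ such copies. In the coloured setting $\eps N\le v(G)\le N$ and each vertex lies in at least $\eps N^{r-1}$ of them. Thus $G$ is an $\eps$-host. Projecting to the factors gives $\Hom(H_i,G)\le e^{-\beta\theta}N^{v(H_i)}$. Hence $t(H_i,G)\le e^{-\beta\theta}\eps^{-h}$, which is at most $\eps^M$ for large $\theta$.
\end{proof}

The second lemma handles all $r$-graphs with many edges.

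\begin{lemma}\label{lemsparse}
For each integer $b\ge1$ there is $A=A(r,b)$ with the following property. For fixed $\eps,p\in(0,1)$, every sufficiently large $\eps$-host $G$ has a spanning subgraph $G'$ that is a $(p\eps/2)$-host and satisfies $t(H,G')\le Ap^b$ whenever $e(H)\ge b$.
\end{lemma}

\begin{proof}
Keep each copy in the packing independently with probability $p$, and let $G'$ have the edges of the kept copies. By Chernoff's inequality, with a union bound over the vertices in the coloured setting, $G'$ is a $(p\eps/2)$-host with probability $1-o(1)$.

Let $K$ have $b$ edges and no isolated vertices, and ignore colours. An edge of $G$ lies in at most one copy from the packing. Hence only $O(v(G)^{v(K)-1})$ homomorphisms $K\to G$ are non-injective or send two edges to edges of the same copy. Any other homomorphism survives with probability at most $p^b$, so $\mathbb E\,t(K,G')\le2p^b$ for large $G$. Let $A$ be four times the number of isomorphism types of $K$. By Markov's inequality, with probability at least $\frac12$ we have $t(K,G')\le Ap^b$ for all $K$. Every $H$ with at least $b$ edges contains some $K$, and then $t(H,G')\le t(K,G')$.
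\end{proof}

We next fix the entropy notation. All random variables take finitely many values. We write $\mathbb H$ for entropy, $I$ for mutual information, and $\sim$ for equality in law. If $Y$ is a tuple of $j$ random vertices of an $n$-vertex $r$-graph $G$, its \emph{deficiency} given $Z$ is
\[
d(Y\mid Z)=j\log n-\mathbb H(Y\mid Z)\ge0.
\]
We omit $Z$ when it is constant. The identities
\[
d(Y,Y'\mid Z)=d(Y\mid Z)+d(Y'\mid Y,Z),\qquad d(Y\mid Z,Z')=d(Y\mid Z)+I(Y;Z'\mid Z)
\]
will be used without comment. If $Y$ is a random homomorphism $H\to G$, then $t(H,G)\ge e^{-d(Y)}$. To \emph{resample $Y$ given $Z$} is to introduce a variable $Y'$ with $(Y',Z)\sim(Y,Z)$ that is conditionally independent, given $Z$, of all variables introduced before it.

\section{Proof of quantitative compactness}\label{secupper}

\begin{proof}[Proof of Theorem~\ref{thmupper}]
Write $a=\alpha(\cH)$, and let $B\ge\lfloor a\rfloor$ be an integer. Let $H_1,\dots,H_s$ be the isomorphism types of $H^\circ$ for the members $H\in\cH$ with $e(H)\le B$. We claim that $s\ge1$ and
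\begin{equation}\label{equpper}
\min_i\alpha(H_i)\le s\Bigl(\frac{a(B+1)}{B+1-a}+rB\Bigr).
\end{equation}
Suppose not. By continuity, we can choose $a',x,M$ with
\[
a<a'<B+1,\qquad x>\frac{a'}{B+1-a'},\qquad M>a'(1+x),
\]
and with $\alpha(H_i)>s(M+rB)$ for all $i$. Take the $\eps$-hosts from Lemma~\ref{lemproduct} with $h=rB$, or arbitrary large $\eps$-hosts if $s=0$. Apply Lemma~\ref{lemsparse} to them with $b=B+1$ and $p=\eps^x$. For arbitrarily small $\eps$, we obtain arbitrarily large $(\eps^{1+x}/2)$-hosts $G'$ with
\[
t(H,G')\le\max\{\eps^M,A\eps^{x(B+1)}\}\qquad\text{for all }H\in\cH.
\]
Both $M$ and $x(B+1)$ exceed $a'(1+x)$. Thus there is no $c>0$ for which $\cH$ is abundant with constants $c,a'$. This contradicts $a'>a$ and proves the claim.

Taking $B=\lfloor a\rfloor$ gives (i). For (ii), take $B=C$. A nonempty core with at most $C$ edges, together with its colouring, can be described by a list of $rC$ symbols from an alphabet of size $rfC$, repeating an edge if necessary. Hence $s\le2(rfC)^{rC}$, and the right side of \eqref{equpper} is at most $2C(C+1+r)(rfC)^{rC}\le(4rfC)^{rC}$.

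If (iii) fails, there is $M>\alpha(\cH)$ such that all $s$ members have exponent greater than $sM$. Lemma~\ref{lemproduct} with $h=0$ gives $\alpha(\cH)\ge M$, a contradiction.
\end{proof}

\begin{remark}\label{remisolated}
Part (i) holds for every $F$ with $e(F)>0$. Uncoloured exponents for $F$ and $F^\circ$ coincide. In the coloured setting, a large $\eps$-host for $F^\circ$ becomes an $(\eps/2)$-host for $F$ when one vertex is added for each isolated colour. Members using an isolated colour have density at most $1/n$ in this host. The other members therefore form an $F^\circ$-abundant family with exponent at most $\alpha_F(\cH)$. Part (i) supplies an $F^\circ$-abundant member, and this member is $F$-abundant by the proof of \cite[Corollary~1.6]{SWYZ}.
\end{remark}

\section{Families with an exponential loss}\label{seclower}

Fix $\ell\ge5$. Until Section~\ref{secfinish} we work with graphs, and a coloured graph is one with a proper colouring $\sigma$ by $[\ell]=\{1,\dots,\ell\}$. Implied constants depend only on $\ell$ and $r$ unless indicated otherwise.

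\subsection{The graphs}

A \emph{gadget} from colour $p$ to colour $q$ is specified by a coloured graph $J$, an input vertex $a$ of colour $p$, a set of \emph{terminal} vertices containing an output vertex $o$ of colour $q$, and a list $(a_1,b_1),\dots,(a_N,b_N)$ of oriented edges of $J$ with $a_1=a_2=a_3=a$. The gadget itself is the following graph $T$. Its vertices, in order, are $u_1,\dots,u_N$ followed by the terminals. The \emph{type} of $u_i$ is $a_i$, a terminal is its own type, and each vertex has the colour of its type. We join $u_i$ to every later vertex of type $b_i$. The vertices $u_1,u_2,u_3$ are the \emph{roots}. We also specify a set $W$ of \emph{shared} vertices, which contains the roots but not $o$. Two kinds of gadgets are used.

\paragraph{The transfer $p\xrightarrow{R}q$.}
Here $p,q\in[5]$ are distinct and $R=\{h,h'\}\subseteq[5]\setminus\{p,q\}$, where $h=h'$ is allowed. The graph $J$ is the union of the triangles $pqi$ for $i\in R$, with each vertex named by its colour. The input is $p$, and the only terminal is $q$. The list is $(p,q),(p,h),(p,h')$, followed by $(i,q)$ for each $i\in R$. All vertices except the output are shared.

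\paragraph{The filter $4\Rightarrow q$.}
Here $q\in\{4,5\}$. The graph $J$ is the union of the four triangles $x_iy_jz_{ij}$ for $i,j\in\{0,1\}$. The $x_i$ have colour $1$, the $y_j$ have colour $2$, and $z_{01},z_{10}$ have colour $3$. The input $z_{00}$ has colour $4$, and the output $z_{11}$ has colour $q$. The terminals are $z_{01},z_{10},z_{11}$. For a triangle $abc$, let the block $[a;b,c]$ stand for $(a,b),(a,c),(b,c),(c,b)$. The list is
\[
(z_{00},x_0),\quad[z_{00};x_0,y_0],\quad[x_0;y_1,z_{01}],\quad[y_0;x_1,z_{10}],\quad[x_1;y_1,z_{11}].
\]
The shared vertices are the roots and the terminals $z_{01},z_{10}$.

\medskip
Let $T$ be a gadget from $p$ to $q$, and let $H$ be a coloured graph with three roots of colour $q$. To form $TH$, take three copies of $T$, identify them along $W$, and identify their three outputs with the three roots of $H$. The roots of $TH$ are those of $T$. We now define three sequences of gadgets, each leading from colour $3$ to colour $3$:
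\begin{align*}
\sD&:\quad 3\xrightarrow{2}1\xrightarrow{4,5}3,\\
\sA&:\quad 3\xrightarrow{2}1\xrightarrow{5}4\Rightarrow4\xrightarrow{5}3,\\
\sB&:\quad 3\xrightarrow{2}1\xrightarrow{5}4\Rightarrow5\xrightarrow{4}1\xrightarrow{5}3.
\end{align*}
Let $H_\varnothing$ consist of three isolated roots of colour $3$. If a word $\omega$ in these letters expands to the gadgets $T_1,\dots,T_j$, put $H_\omega=T_1(T_2(\cdots(T_jH_\varnothing)))$. It has $O(|\omega|+1)$ vertices and edges. For $m\ge1$ we use the sets of words
\[
\cW_m=\bigl(\sD\{\sA,\sB\}^2\bigr)^m,\qquad \cW'_m=\sD^m\{\sA,\sB\}^m\sD^m,
\]
which have $4^m$ and $2^m$ elements, respectively.

\subsection{Many homomorphisms on average}

A \emph{random clique} in a graph $G$ is a random homomorphism $X=(X_1,\dots,X_\ell)$ from $K_\ell$ to $G$. Put $k(X\mid Z)=\sum_{i<j}d(X_i,X_j\mid Z)$. This is the average of $k$ over the conditional laws of $X$ given $Z$, and
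\begin{equation}\label{eqcondition}
k(X\mid Z)\le k(X)+\tbinom{\ell}{2}I(X;Z).
\end{equation}
In this subsection we fix $G$ and $X$ and write $k=k(X)$. Each of $d(X_i)$, $d(X_i\mid X_j)$ and $I(X_i;X_j)$ is at most $k$ for $i\ne j$.

A \emph{signal} for colour $p$ is a variable $Z$ together with a joint law of $(X_p,Z)$. Its \emph{strength} is $I(X_p;Z)$. The next lemma shows how a gadget turns one signal into another. Its last inequality says that the two filters cannot both transmit most of the same signal.

\begin{lemma}\label{lemgadget}
Let $Z$ be a signal for $p$ of strength $\phi$. For every gadget $T$ from $p$ to a colour $q$, there is a random homomorphism $Y\colon T\to G$, coupled with $Z$, with the following properties.
\begin{enumerate}[(a)]
\item $Y_v\sim X_{\sigma(v)}$ for every vertex $v$, and $(Y_u,Z)\sim(X_p,Z)$ for every root $u$.
\item $d(Y\mid Z)=O(\phi+k)$.
\item Regard $Z^T=(Z,(Y_w)_{w\in W})$ as a signal for $q$ through its joint law with $Y_o$, and let $\phi^T$ be its strength. For a transfer, $\phi^T\le|R|(\phi+8k)$. For the two filters,
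\[
\phi^{4\Rightarrow4}+\phi^{4\Rightarrow5}\le\phi+18k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a variable $\Xi$ that determines a random homomorphism $\xi\colon J\to G$. Each edge of $J$ will have the law of the corresponding edge of $X$. For a transfer, take $\Xi=X$ and $\xi_i=X_i$.

For a filter, we use the names of the vertices of $J$ for their images under $\xi$. Take $(x_0,y_0)\sim(X_1,X_2)$. Obtain $y_1$ by resampling $y_0$ given $x_0$, and then $x_1$ by resampling $x_0$ given $(y_0,y_1)$. Each $(x_i,y_j)$ has the law of $(X_1,X_2)$. Moreover, $d(x_0,y_0,y_1)\le2k$, and so $d(x_0,x_1,y_0,y_1)\le4k$. Extend each $(x_i,y_j)$ to a clique $X^{ij}\sim X$ using the conditional law of $X$ given $(X_1,X_2)$, independently for the four pairs. Let $\Xi$ consist of these four cliques, and let $z_{ij}$ be the vertex of $X^{ij}$ of the appropriate colour. The data processing inequality gives
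\begin{align*}
d(z_{01}\mid x_1,y_1)&=d(z_{01}\mid y_1)+I(z_{01};x_1\mid y_1)\le k+I(x_0;x_1\mid y_1)\le5k,\\
d(z_{10}\mid x_1,y_1,z_{01})&=d(z_{10}\mid x_1)+I(z_{10};y_1,z_{01}\mid x_1)\le k+I(y_0;x_0,y_1\mid x_1)\le5k.
\end{align*}
Since $X^{11}$ depends on the other cliques only through $(x_1,y_1)$, it follows that
\begin{equation}\label{eqcorners}
d(z_{01},z_{10}\mid X^{11})\le10k.
\end{equation}
For either kind of gadget, the images of the terminals therefore have joint deficiency at most $11k$.

Couple $Z$ with $\xi_a$ as the signal prescribes, conditionally independently of $\Xi$ given $\xi_a$. Then $I(\Xi;Z)=\phi$. Set $Z_0=Z$. For $i=1,\dots,N$, obtain $Y_i$ by resampling $\xi_{a_i}$ given $(\xi_{b_i},Z_{i-1})$, and set $Z_i=(Z_{i-1},Y_i)$. Let $Y$ send $u_i$ to $Y_i$ and each terminal $v$ to $\xi_v$. The vertex $Y_i$ is adjacent to $\xi_{b_i}$. If $j>i$ and $a_j=b_i$, then $(Y_i,Y_j)\sim(Y_i,\xi_{b_i})$, because $Y_i$ is part of $Z_{j-1}$. Hence $Y$ is a homomorphism, and (a) holds.

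We have
\[
I(\Xi;Z_i)-I(\Xi;Z_{i-1})\le d(Y_i\mid\Xi,Z_{i-1})=d(\xi_{a_i}\mid\xi_{b_i},Z_{i-1})\le k+I(\Xi;Z_{i-1}).
\]
By induction, $d(Y_i\mid\Xi,Z_{i-1})\le2^{i-1}(\phi+k)$. Exposing the terminals first gives $d(Y\mid Z)\le11k+\phi+2^N(\phi+k)$. As $N\le17$, this proves (b).

For (c) we need a better estimate for the roots. If $i\le3$, then
\[
I(\Xi;Y_i\mid Z_{i-1})=I(\xi_a;\xi_{b_i}\mid Z_{i-1})\le I(\xi_a;\xi_{b_i}\mid Z)+I(\Xi;Z_{i-1}\mid Z).
\]
The first term on the right is at most $I(\xi_a,Z;\xi_{b_i})=I(\xi_a;\xi_{b_i})\le k$. The three roots thus contribute at most $k$, $2k$ and $4k$, and
\begin{equation}\label{eqroots}
I(\Xi;Z_3)\le\phi+7k.
\end{equation}

For a transfer, $Z^T=Z_N$. Since $Y_4$ is independent of $X$ given $(X_q,Z_3)$, we have $I(X_q;X_h\mid Z_4)\le I(X_q;X_h\mid Z_3)$ for $h\in R$. Therefore
\[
\phi^T\le I(X_q;Z_3)+\sum_{h\in R}I(X_q;X_h\mid Z_3)\le\sum_{h\in R}I(X_q;X_h,Z_3)\le|R|\bigl(k+I(\Xi;Z_3)\bigr),
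\]
and \eqref{eqroots} gives the stated bound.

For a filter, $Z^T=(Z_3,z_{01},z_{10})$, and the joint law of $(\Xi,Z^T)$ does not depend on $q$. Hence
\begin{align*}
\phi^{4\Rightarrow4}+\phi^{4\Rightarrow5}
&=I(X^{11}_4;Z^T)+I(X^{11}_5;Z^T)\le I(X_4;X_5)+I(X^{11};Z^T)\\
&\le k+I(X^{11};z_{01},z_{10})+I(\Xi;Z_3)\le\phi+18k,
\end{align*}
by \eqref{eqcorners} and \eqref{eqroots}.
\end{proof}

We now combine the gadgets and average over the words.

\begin{lemma}\label{lemaverage}
Let $(\cW,\Lambda)$ be $(\cW_m,m)$ or $(\cW'_m,2^m)$. There are random homomorphisms $Y^\omega\colon H_\omega\to G$ with $Y^\omega_v\sim X_{\sigma(v)}$ for all $v$ and
\[
\frac1{|\cW|}\sum_{\omega\in\cW}d(Y^\omega)=O(\Lambda k).
\]
\end{lemma}

\begin{proof}
Let $\omega$ expand to $T_1,\dots,T_j$. Start with a constant signal $Z^0$, put $Z^i=(Z^{i-1})^{T_i}$, and let $\phi_i$ be the strength of $Z^i$. Put $H^j=H_\varnothing$ and $H^{i-1}=T_iH^i$. By downward induction we construct a random homomorphism $Y^i$ of $H^i$, coupled with $Z^i$, that satisfies Lemma~\ref{lemgadget}(a) for this signal.

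For $i=j$, take three conditionally independent samples of $X_3$ given $Z^j$. Then $d(Y^j\mid Z^j)\le3(\phi_j+k)$. Suppose that $(Y^i,Z^i)$ has been constructed. The variable $Z^i$ consists of $Z^{i-1}$ and images for the shared vertices of $T_i$. In each of the three copies of $T_i$, the joint law of $Z^i$ and the image of the output is the one in Lemma~\ref{lemgadget}. We sample the remaining vertices from their conditional law in that lemma, independently for the three copies. This gives $Y^{i-1}$ with property (a). Expose the shared vertices, then $Y^i$, and then the remaining vertices. Lemma~\ref{lemgadget}(b) gives
\[
d(Y^{i-1}\mid Z^{i-1})\le d(Y^i\mid Z^i)+O(\phi_{i-1}+k).
\]

Set $Y^\omega=Y^0$. The strength after a prefix $\nu$ of $\omega$ depends only on $\nu$; call it $\phi_\nu$. All strengths within the next letter are $O(\phi_\nu+k)$, so $d(Y^\omega)=O\bigl(\sum_\nu(\phi_\nu+k)\bigr)$, with the sum over the prefixes of $\omega$. Since $\sA$ and $\sB$ agree before their filters, Lemma~\ref{lemgadget}(c) gives
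\[
\phi_{\nu\sD}\le2\phi_\nu+O(k),\qquad \phi_{\nu\sA}+\phi_{\nu\sB}\le\phi_\nu+O(k).
\]
For a uniformly random word of $\cW_m$, each group of three letters changes an expected strength $y$ to at most $y/2+O(k)$. Thus every prefix has expected strength $O(k)$. For $\cW'_m$, the expected strengths after $i$ letters of the first, second and third groups are $O(2^ik)$, $O(2^{m-i}k)$ and $O(2^ik)$. Summing over the prefixes proves the lemma.
\end{proof}

\subsection{Few homomorphisms for each word}

Let $G$ be an $F$-coloured $r$-graph with parts $V_a$. We call $G$ \emph{$\eta$-spread} if it has a random part-respecting copy $X$ of $F$ such that, for each edge $e$ of $F$, the tuple $(X_a)_{a\in e}$ takes every value with probability at most $\eta^{-1}\prod_{a\in e}|V_a|^{-1}$. For an $F$-colouring $\sigma$ of $H$, let $\rho_\sigma(H,G)$ be the proportion of colour-preserving maps $V(H)\to V(G)$ that are homomorphisms.

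\begin{lemma}\label{lemhost}
Fix a nonempty word $\omega$ with $m$ letters $\sD$. As the prime $P$ tends to infinity, there is a $P^{-1-o(1)}$-spread $K_\ell$-coloured graph $G$ with $\rho_\sigma(H_\omega,G)\le P^{-2^m}$.
\end{lemma}

The proof needs some linear algebra over $\mathbb F_P$, where $P$ is odd. An \emph{arrangement} is a finite-dimensional space $L$ with subspaces $L_1,\dots,L_\ell$ such that $L_i\cap L_j=0$ for $i\ne j$. A subspace $S$ is \emph{free over $ij$} if $S\cap(L_i+L_j)=0$.

To each gadget from $p$ to $q$ we assign an arrangement $M$, a vector $\be$ spanning $M_p$, and a subspace $E\subseteq M_q$. Unused colours receive the zero subspace.
\begin{itemize}
\item For a transfer, $M$ has a basis consisting of $\be$ and $\be_h$ for $h\in R$. Put $M_p=\langle\be\rangle$, $M_h=\langle\be+\be_h\rangle$, and $E=M_q=\langle\be_h:h\in R\rangle$. The triangle $phq$ carries the vectors $\be,\be+\be_h,\be_h$.
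\item For a filter with $q=5$, the space $M$ has basis $\bx_0,\bx_1,\by_0,\by_1$. For $q=4$, it has basis $\bx_0,\by_0$, and we put $\bx_1=\bx_0$ and $\by_1=\by_0$. In both cases let $\bz_{ij}=\bx_i+(-1)^{i+j}\by_j$. Each subspace is spanned by the vectors of the vertices of its colour. Put $\be=\bz_{00}$ and $E=\langle\bz_{11}\rangle$. The triangle $x_iy_jz_{ij}$ carries $\bx_i,\by_j,\bz_{ij}$.
\end{itemize}
These are arrangements, as one checks in the given bases. Among the pairs $ij$ avoiding $p$, we have $\be\in M_i+M_j$ exactly for the following pairs, which we call \emph{critical}: the pairs $qh$ with $h\in R$ for a transfer, the pairs $12,13,23$ for $4\Rightarrow4$, and the pairs $12,13,23,35$ for $4\Rightarrow5$.

Given an arrangement $L$ and a subspace $S\subseteq L_p$, let $L'$ be obtained from $L\oplus(M\otimes S)$ by identifying $\be\otimes\bs$ with $\bs$ for all $\bs\in S$. Both summands embed in $L'$, and they intersect in $S$. Put $L_i'=L_i+M_i\otimes S$ and $S'=E\otimes S\subseteq L'_q$.

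\begin{lemma}\label{lemamalgam}
If $S$ is free in $L$ over every critical pair, then $L'$ is an arrangement. Moreover, $S'$ is free over $ij$ in $L'$ in each of the following cases.
\begin{enumerate}[(a)]
\item $E\cap(\langle\be\rangle+M_i+M_j)=0$.
\item $E$ is free over $ij$ in $M$, and $S$ is free over $ij$ in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda_i+\mu_i=\lambda_j+\mu_j$, where $\lambda_h\in L_h$ and $\mu_h\in M_h\otimes S$ for $h=i,j$. Then $\lambda_i-\lambda_j=\mu_j-\mu_i\in S$. If $p\notin\{i,j\}$, then $S$ is free over $ij$ in $L$ or in $M\otimes S$. This difference is therefore zero, and so all four vectors are zero. If $i=p$, then $\mu_i\in S$, so $\mu_j\in S\cap(M_j\otimes S)=0$. The common vector then lies in $L_p\cap L_j=0$. Thus $L'$ is an arrangement.

Now suppose that $\bs'=\lambda+\mu$, where $\bs'\in S'$, $\lambda\in L_i+L_j$ and $\mu\in(M_i+M_j)\otimes S$. Then $\lambda=\bs'-\mu\in S$. In case (a) this gives $\bs'=0$. In case (b) it gives $\lambda=0$, and then $\bs'=0$.
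\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemhost}]
Start with a line $L=L_3=S=\langle\bs_0\rangle$, with all other subspaces zero. For each gadget of $\omega$ in turn, replace $(L,S)$ by $(L',S')$. The table records the resulting applications of Lemma~\ref{lemamalgam}. Starred conclusions use (b), and the others use (a).
\[
\begin{array}{l|l|l}
\text{gadget}&\text{if $S$ is free over}&\text{then $S'$ is free over}\\ \hline
3\xrightarrow{2}1&12&34,\ 35,\ 45\\
1\xrightarrow{4,5}3&34,\ 35&12\\
1\xrightarrow{5}4&35,\ 45&12,\ 13,\ 23,\ 35^*\\
4\Rightarrow4&12,\ 13,\ 23,\ 35&35^*\\
4\xrightarrow{5}3&35&12\\
4\Rightarrow5&12,\ 13,\ 23,\ 35&14\\
5\xrightarrow{4}1&14&35\\
1\xrightarrow{5}3&35&12
\end{array}
\]
The middle column contains all the critical pairs. Initially $S$ is free over $12$, and the table shows that each letter restores this condition. Hence every step gives an arrangement. The transfer $1\xrightarrow{4,5}3$ doubles $\dim S$, and all other gadgets preserve it. From now on, $L$ denotes the final arrangement. Its last subspace $S\subseteq L_3$ has dimension $2^m$.

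We next define $G$. At each step, fix a basis of the incoming space $S$. For every basis vector $\bs$ and every triangle of $J$, tensor the three vectors carried by the triangle with $\bs$. After changing signs, we obtain a triple $\tau=(\lambda,\mu,\nu)$ of vectors from three different $L_i$ with $\lambda+\mu+\nu=0$. The number of these triples does not depend on $P$. By Behrend's theorem \cite{Beh}, there is a set $A\subseteq\mathbb F_P$ of size $P^{1-o(1)}$ with no nontrivial three-term progression. Choose $c_\tau\in\mathbb F_P$ for each triple, and consider the following subset of the dual space:
\[
\Omega=\{\zeta\in L^*:\zeta(\bs_0)=0,\ \ \zeta(\lambda-\mu)\in A+c_\tau\text{ for all }\tau=(\lambda,\mu,\nu)\}.
\]
Averaging over the $c_\tau$ gives a choice with $|\Omega|\ge P^{-1-o(1)}|L^*|$. Let $G$ have disjoint parts $V_i=L_i^*$, and join the restrictions $\zeta|_{L_i}$ and $\zeta|_{L_j}$ for all $\zeta\in\Omega$ and $i\ne j$. Since $L_i\cap L_j=0$, the restriction map $L^*\to L_i^*\times L_j^*$ is a linear surjection. A uniformly random $\zeta\in\Omega$ therefore shows that $G$ is $(|\Omega|/|L^*|)$-spread.

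The graph $G$ has the following form of the Ruzsa--Szemer\'edi property. Let $\lambda\in L_i$, $\mu\in L_j$, $\nu\in L_h$ form one of the triples, in any order, and let $uvwu'$ be a walk through $V_i,V_j,V_h,V_i$. Then
\begin{equation}\label{eqwalk}
u(\lambda)=u'(\lambda)\quad\Longrightarrow\quad u(\lambda)+v(\mu)+w(\nu)=0.
\end{equation}
To see this, list the three values as $a,b,c$ in the original order of the triple $\tau$. Any two of them are attained together by an element of $\Omega$. Thus $a-b$, $2a+c$ and $-2b-c$ lie in $A+c_\tau$. The first is the average of the other two, so all three are equal and $a+b+c=0$.

Fix a colour-preserving homomorphism $H_\omega\to G$, and identify vertices with their images. We claim that the three roots of each gadget agree on its incoming space $S$, and that its three outputs agree on $S'$. The roots of the first gadget are not isolated, so they vanish on $\bs_0$. The outputs of a gadget are the roots of the next one. It thus suffices to deduce agreement on $S'$ from agreement on $S$. Fix a basis vector $\bs$ of $S$.

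In a transfer, let $w_h$ be the shared vertex of type $h\in R$, and let $o$ be any of the three outputs. One of $u_2w_hou_1$ and $u_3w_hou_1$ is a path. By \eqref{eqwalk},
\[
o(\be_h\otimes\bs)=w_h((\be+\be_h)\otimes\bs)-u_1(\bs),
\]
which is the same for the three outputs.

In a filter, work in one of the three copies. Define the value of a vertex by evaluating it on the vector of its type tensored with $\bs$. Consider a block $[a;b,c]$ with vertices $u,u',v,w$, and suppose that $u,u'$ have the same value. By \eqref{eqwalk}, the values of $u,v,w$ satisfy the linear relation of the triangle $abc$. Every later vertex $v^*$ of type $b$ lies on a path $uv^*wu'$, and every later vertex $w^*$ of type $c$ lies on a path $uvw^*u'$. By \eqref{eqwalk} again, these vertices have the values of $v$ and $w$, respectively. Applying this to the four blocks in turn gives numbers $\bar x_i,\bar y_j,\bar z_{ij}$ with $\bar z_{ij}=\bar x_i+(-1)^{i+j}\bar y_j$. Here $\bar z_{00}$ is the value of the roots, and the other $\bar z_{ij}$ are the values of the terminals. Hence
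\[
\bar z_{11}=\bar z_{00}-\bar z_{01}+\bar z_{10}.
\]
The right side involves only shared vertices, so the three outputs have the same value. This proves the claim.

In particular, the vertices of $H_\varnothing$ agree on a subspace of $L_3$ of dimension $2^m$. Two independent uniform elements of $L_3^*$ do so with probability $P^{-2^m}$, and the lemma follows.
\end{proof}

\subsection{Forcing the colouring}

Lemma~\ref{lemhost} concerns one colouring of $H_\omega$. We now add a graph of bounded size that forces this colouring up to a permutation.

A \emph{palette} is an independent set $\{w_{ij}:i,j\in[\ell],\ i\ne j\}$ in which $w_{ij}$ has colour $i$. For distinct colours $i,j$, the \emph{$ij$-join} of two coloured graphs is their disjoint union with all edges added between colour $i$ in the first and colour $j$ in the second. A \emph{frame} is a graph built from palettes by such joins. For a frame $\Gamma$ and a coloured graph $H$, we form $\Gamma[H]$ by adding a new copy of $H$ for each palette and joining each $w_{ij}$ to the vertices of colour $j$ in that copy.

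\begin{lemma}\label{lemrigid}
There is a frame $\Gamma$, depending only on $\ell$, such that for every coloured graph $(H,\sigma)$, every proper $\ell$-colouring of $\Gamma[H]$ equals $\pi\circ\sigma$ on one of the added copies of $H$, for some permutation $\pi$.
\end{lemma}

\begin{proof}
Start with one palette, and consider the pairs $i<j$ in turn. For each pair, take $2^\ell+1$ copies of the current frame, and join colour $i$ in each copy to colour $j$ in all later copies. The result is again a frame.

Let $\chi$ be a proper $\ell$-colouring of $\Gamma[H]$. Among the copies used for the last pair $ij$, two have the same set of $\chi$-values on colour $i$. In the later of the two, the sets of $\chi$-values on colours $i$ and $j$ are disjoint. Repeat this argument inside that copy for the preceding pair, and continue. We reach a palette whose $\ell$ colour classes receive disjoint nonempty subsets of $[\ell]$. Thus $\chi(w_{ij})=\pi(i)$ there for some permutation $\pi$. A vertex of colour $j$ in the attached copy of $H$ is adjacent to $w_{ij}$ for all $i\ne j$, so it receives $\pi(j)$.
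\end{proof}

The next lemma shows that a fixed frame costs only a constant factor in the counting argument.

\begin{lemma}\label{lemframe}
Let $\Gamma$ be a frame and $X$ a random clique in $G$. There are a random homomorphism $Y\colon\Gamma\to G$ and, coupled with it, a random clique $X^Q$ for each palette $Q$, with the following properties.
\begin{enumerate}[(a)]
\item Vertices of colour $i$ are mapped into the support of $X_i$.
\item The image of $w_{ij}\in Q$ is always adjacent to $X^Q_j$.
\item $d(Y)+\sum_Qk(X^Q\mid Y)=O_\Gamma(k(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k(X)$. For a single palette, take $X^Q=X$, and obtain the image of $w_{ij}$ by resampling $X_i$ given $X_j$. Then $d(Y)+I(X;Y)=d(Y\mid X)\le2k$, and (c) follows from \eqref{eqcondition}.

Let $\Gamma$ be the $ij$-join of frames $\Gamma_1,\Gamma_2$ for which the lemma holds. Obtain $Z$ by resampling $X_j$ given $X_i$. Then $I(X;Z)\le k$, so $k(X\mid Z)=O(k)$. Apply the lemma for $\Gamma_1$ to each conditional law of $X$ given $Z$. We obtain $Y_1$ and cliques $X^Q$ with
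\[
d(Y_1\mid Z)+\sum_{Q\subseteq\Gamma_1}k(X^Q\mid Y_1,Z)=O_\Gamma(k).
\]
By (a), $Z$ is adjacent to the images of all vertices of colour $i$ in $\Gamma_1$.

Extend $Z$ to a clique $X'\sim X$ with $X'_j=Z$, conditionally independently of everything else given $Z$. Then $I(X';Y_1)=I(Z;Y_1)\le d(Y_1\mid Z)$, so $k(X'\mid Y_1)=O_\Gamma(k)$. Apply the lemma for $\Gamma_2$ to each conditional law of $X'$ given $Y_1$. Sample the resulting map $Y_2$ and its cliques conditionally independently of all earlier variables given $Y_1$. Vertices of colour $j$ in $\Gamma_2$ land in the conditional support of $X'_j$, so $Y=(Y_1,Y_2)$ is a homomorphism of $\Gamma$. It satisfies (a) and (b), and
\[
d(Y_2\mid Y_1)+\sum_{Q\subseteq\Gamma_2}k(X^Q\mid Y)=O_\Gamma(k).
\]
Finally, $k(X^Q\mid Y)=k(X^Q\mid Y_1)\le k(X^Q\mid Y_1,Z)$ for $Q\subseteq\Gamma_1$. Adding the two displays proves (c).
\end{proof}

\subsection{Proof of the main theorem}\label{secfinish}

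Let $F$ be the complete $r$-graph on $[\ell+r-2]$. The \emph{cone} $\widehat H$ over a graph $H$ is the $r$-graph obtained by adding the same $r-2$ new vertices to every edge. A colouring $\sigma$ of $H$ extends to $\widehat\sigma$ by giving these vertices the colours $\ell+1,\dots,\ell+r-2$. Fix $\Gamma$ from Lemma~\ref{lemrigid}, and let $U_\omega$ be the cone over $\Gamma[H_\omega]$, regarded as an uncoloured $r$-graph. It has $O(|\omega|+1)$ vertices and edges.

\begin{proof}[Proof of Theorem~\ref{thmlower}]
We prove two estimates and then deduce both parts. The first is that, for $(\cW,\Lambda)$ as in Lemma~\ref{lemaverage} and some constant $K=K(F)$, every $\eps$-host $G$ satisfies
\begin{equation}\label{eqmany}
\prod_{\omega\in\cW}t(U_\omega,G)\ge\eps^{K\Lambda|\cW|}.
\end{equation}
Choose a uniformly random copy of $F$ from the packing. Let $X$ be its first $\ell$ vertices and $Z$ its last $r-2$ vertices. Any $r$ coordinates determine the copy, so their deficiency is at most $\log(1/\eps)$. Thus $d(Z)+k(X\mid Z)=O(\log(1/\eps))$. Given $Z$, the tuple $X$ is a random clique in the link of $Z$, that is, in the graph on $V(G)$ whose edges are the pairs that complete $Z$ to an edge of $G$.

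Apply Lemma~\ref{lemframe} conditionally on $Z$ to obtain $Y$ and the cliques $X^Q$. Then apply Lemma~\ref{lemaverage} to each $X^Q$ conditionally on $(Y,Z)$. For each $\omega$, Lemma~\ref{lemframe}(b) shows that the resulting maps of the copies of $H_\omega$ combine with $Y$ and $Z$ to give a homomorphism $U_\omega\to G$. The average of its deficiency over $\omega\in\cW$ is at most
\[
d(Z)+d(Y\mid Z)+O(\Lambda)\sum_Qk(X^Q\mid Y,Z)=O(\Lambda\log(1/\eps)).
\]
This proves \eqref{eqmany}. As densities are at most $1$, it also shows that each $U_\omega$ with $\omega\in\cW$ is abundant.

The second estimate is that a nonempty word $\omega$ with $m$ letters $\sD$ satisfies
\begin{equation}\label{eqfew}
\alpha(U_\omega)\ge2^m/v(F)!.
\end{equation}
Take the graph $G$ constructed for Lemma~\ref{lemhost}. Its parts $V_1,\dots,V_\ell$ are vector spaces, and it is $\eta$-spread with $\eta=P^{-1-o(1)}$. We form an $F$-coloured $r$-graph $G_1$ by adding $r-2$ parts, each a copy of $V_1\times\dots\times V_\ell$. Choose one vertex from each new part, and let their sum be $(z_1,\dots,z_\ell)$. These vertices form an edge with $x\in V_i$ and $y\in V_j$ exactly when $x-z_i$ and $y-z_j$ are adjacent in $G$. In addition, every $r$-set that meets $r$ different parts and misses a new part is an edge. For $r=2$ this gives $G_1=G$.

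Translations preserve uniform measure, so $\rho_{\widehat\sigma}(\widehat H_\omega,G_1)=\rho_\sigma(H_\omega,G)\le P^{-2^m}$. To see that $G_1$ is $\eta$-spread, choose the new vertices independently and uniformly, and translate the random clique of $G$ by their sum. An edge containing all the new vertices satisfies the required bound because $G$ is $\eta$-spread. Every other edge is uniformly distributed.

Let $G_2$ be the coloured product, as in Lemma~\ref{lemproduct}, of the $v(F)!$ copies of $G_1$ obtained by permuting the colours. Its parts have a common size $N$, and independent choices in the factors show that it is $\eta^{v(F)!}$-spread. Consider any $F$-colouring $\chi$ of $U_\omega$. The $r-2$ cone vertices receive distinct colours, and the non-isolated vertices of $\Gamma[H_\omega]$ are properly coloured by the other $\ell$ colours. Isolated vertices lie outside the added copies of $H_\omega$, so we may recolour them in order to apply Lemma~\ref{lemrigid}. It follows that $\chi$ equals $\pi\circ\widehat\sigma$ on some copy of $\widehat H_\omega$, for a permutation $\pi$ of $V(F)$. The corresponding factor gives $\rho_\chi(U_\omega,G_2)\le P^{-2^m}$. Averaging over the choice of a part for each vertex yields $t(U_\omega,G_2)\le P^{-2^m}$.

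Each edge of $G_2$ lies in its random copy of $F$ with probability at most $\eta^{-v(F)!}N^{-r}$. Destroying all copies therefore takes at least $\eta^{v(F)!}N^r$ deletions. Thus $G_2$ is $\eps$-far with $\eps=P^{-v(F)!-o(1)}$. Balanced blow-ups preserve the spread condition and all homomorphism densities, so there are arbitrarily large $r$-graphs with the same two bounds. Letting $P\to\infty$ proves \eqref{eqfew}.

For (i), take $\cH=\{U_\omega:\omega\in\cW_m\}$ with $m=\lfloor C/K\rfloor$. By \eqref{eqmany}, some member has density at least $\eps^{Km}$ in every $\eps$-host. Hence $\alpha(\cH)\le C$, while \eqref{eqfew} gives the required lower bound for every member.

For (ii), fix a large integer $j$, choose $m$ with $2^m\ge s^j$, and select $s^j$ words from $\cW'_m$. Label the leaves of a complete $s$-ary tree of depth $j$ by the corresponding $U_\omega$. Label every other node by the disjoint union of the labels of its children. Densities multiply under disjoint unions, so \eqref{eqmany} shows that the root has exponent at most $K4^m$. By \eqref{eqfew}, each leaf has exponent at least $4^m/v(F)!$. Put $K'=K\,v(F)!$.

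Descend from the root, always moving to a child of least exponent. At one of the $j$ steps, we leave a node labelled $U$ whose children $U_1,\dots,U_s$ all satisfy $\alpha(U_i)\ge(K')^{-1/j}\alpha(U)$. Let $\cH=\{U_1,\dots,U_s\}$. Since $\max_it(U_i,G)\ge t(U,G)^{1/s}$, we have $\alpha(\cH)\le\alpha(U)/s$. Therefore
\[
\alpha(U_i)\ge s(K')^{-1/j}\alpha(\cH)\ge(s-\gamma)\alpha(\cH)
\]
for all $i$, once $j$ is large enough. Each $\alpha(U_i)$ is positive and finite. Theorem~\ref{thmupper}(iii) now shows that $\alpha(\cH)>0$ and, since $\gamma<1$, that the $s$ members are pairwise non-isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corgrowth}]
Apply Theorem~\ref{thmupper}(ii) with $\lceil C\rceil$ for the upper bound, and Theorem~\ref{thmlower}(i) for the lower bound.
\end{proof}

\begin{remark}
The exponential loss also occurs in the coloured setting. Take all $F$-colourings of the cores of the members in Theorem~\ref{thmlower}(i). A uniformly $\eps$-far $r$-graph is $(\eps/v(F))$-far, and there are finitely many colourings, so this family has exponent at most $C$. The proof of \cite[Lemma~2.3]{SWYZ} gives $\alpha(H,\sigma)\ge\alpha(H)-v(H)/r$. Every coloured member therefore has exponent at least $2^{cC}-O(C)$.
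\end{remark}

\subsection{Limitations}

Some hypothesis on $F$ is needed in Theorem~\ref{thmlower}(i). Suppose that $F$ is $r$-partite and $C$ is a positive integer. Every abundant $r$-graph is then $r$-partite. By Theorem~\ref{thmupper}(i), a family with exponent at most $C$ has a member whose core lies in the complete $r$-partite $r$-graph with parts of size $C$. The latter has exponent at most $C^r$ by H\"older's inequality, so $g_F(C)\le C^r$.

Our construction uses five colours, and we do not know whether $g_{K_3}$ and $g_{K_4}$ grow polynomially. We also do not know the exact order of $\log g_F(C)$ in Corollary~\ref{corgrowth}, which lies between $C$ and $C\log C$.

\end{document}
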